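\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathbb A}
\newcommand{\K}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\Gr}{{\mathcal Gr}}
\newcommand{\IC}{\mathcal I}
\newcommand{\sL}{\mathscr L}
\newcommand{\sM}{\mathscr M}
\newcommand{\ft}{\mathfrak t}
\newcommand{\vi}{\mathbf i}
\newcommand{\barD}{\overline D}
\newcommand{\defn}[1]{\textbf{#1}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\emult}{em}
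\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Mirkovi\'c--Vilonen cycles and their boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Baumann, Kamnitzer and Knutson showed that the Mirkovi\'c--Vilonen basis of $\C[N]$ is biperfect, that its structure constants are intersection multiplicities, and that it determines the Duistermaat--Heckman measures of the MV cycles. We give a short proof of these theorems, in all types, by studying the boundary divisor of an MV cycle. The boundary obeys a Leibniz rule for the fusion of cycles, and its leading multiplicity can be read from a torus weight. The measure of a cycle is a cone over the measure of its boundary. Induction on dimension does the rest.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The MV basis}
Let $G$ be a simple simply-connected complex algebraic group, with maximal unipotent subgroup $N$. The geometric Satake correspondence realizes each irreducible representation $L(\lambda)$ of $G$ as the intersection cohomology of a Schubert variety in the affine Grassmannian $\Gr$ of the dual group. Mirkovi\'c--Vilonen \cite{MV} found a basis of this space consisting of algebraic cycles. Baumann--Kamnitzer--Knutson \cite{BKK} glued these bases into a basis $\{b_Z\}$ of $\C[N]$, indexed by the \defn{stable MV cycles}, and proved two main theorems about it. Our purpose is to give a simpler proof of both.

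The first is \cite[Theorem 1.3]{BKK}; part (iii) was a conjecture of Anderson \cite{An}. Below, $\Theta_\mu$ is a hyperplane section of $\Gr$, the integer $q_i$ is the squared length of $\alpha_i$ (short roots having length $1$), and $\pi:\Gr_\A\to\A$ is the Beilinson--Drinfeld Grassmannian. We prove it in Proposition \ref{pr:left}, Theorems \ref{th:biperfect} and \ref{th:mult}, and Corollary \ref{co:integral}.

\begin{theorem}\label{th:A}
\begin{enumerate}
\item[(i)] The MV basis of $\C[N]$ is biperfect.
\item[(ii)] If $Z$ is a stable MV cycle of weight $\mu$, then
$$q_i\,e_i\cdot b_Z=\sum_{Z'}i(Z',\Theta_\mu\cdot Z)\,b_{Z'},$$
summed over the stable MV cycles $Z'\subset Z$ of weight $\mu+\alpha_i$.
\item[(iii)] If $Z_1,Z_2$ are stable MV cycles of weights $\mu_1,\mu_2$, then
$$b_{Z_1}b_{Z_2}=\sum_Z i\bigl(Z,\pi^{-1}(0)\cdot\overline{Z_1\times Z_2\times\A^\times}\bigr)\,b_Z,$$
summed over the stable MV cycles $Z$ of weight $\mu_1+\mu_2$.
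\end{enumerate}
The matrix entries of $e_i$ and the structure constants of the product are non-negative integers.
\end{theorem}

\subsection{Equivariant invariants}
A stable MV cycle $Z$ carries an action of the dual torus. It therefore has a Duistermaat--Heckman measure $DH(Z)$, and an equivariant multiplicity $\emult_\mu(Z)$ at each fixed point $L_\mu$. On the algebraic side, \cite{BKK} attaches to $f\in\C[N]$ a measure $D(f)$ and a rational function $\barD(f)$; we recall them in \S\ref{ss:D}. The second theorem is \cite[Theorem 1.4]{BKK}, proved here as Theorems \ref{th:DH} and \ref{th:em}. In it, $\iota$ identifies $\ft^*$ with $\ft$.

\begin{theorem}\label{th:B}
For every stable MV cycle $Z$ of weight $-\nu$,
$$DH(Z)=\iota_*D(b_Z)\qquad\text{and}\qquad\emult_{-\nu}(Z)=\iota\bigl(\barD(b_Z)\bigr).$$
\end{theorem}

Muthiah's conjecture \cite{Mu}, which is \cite[Theorem 1.5]{BKK}, follows in a few more lines (Corollary \ref{co:Muthiah}).

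\subsection{Induction on the boundary}
For $Z$ of weight $\mu$, call the cycle $\partial Z=\Theta_\mu\cdot Z$ the \defn{boundary} of $Z$. Write $Z_1*Z_2$ for the cycle whose multiplicities appear in Theorem \ref{th:A}(iii), and put $\dot e=\sum q_ie_i$. The proof rests on three identities:
\begin{gather*}
\dot e\cdot b_Z=b_{\partial Z},\qquad
\partial(Z_1*Z_2)=\partial Z_1*Z_2+Z_1*\partial Z_2,\\
DH(Z)=\Cone\bigl(DH(\partial Z)\bigr).
\end{gather*}
The first is Theorem \ref{th:A}(ii), and it is the only point where perverse sheaves occur. A homogeneous function of nonzero weight is determined by its image under the derivation $\dot e$, so the second identity gives Theorem \ref{th:A}(iii). A simplex is a cone over a facet, so the third gives the formula for $DH(Z)$. The proof of Theorem \ref{th:B} does not use \S\ref{se:perfect} or \S\ref{se:mult}.

\subsection{Comparison with earlier proofs}
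In \cite[\S7]{BKK}, the product formula is extracted from the tensor structure of the Satake category. This requires a theory of cosheaves on the line and a comparison between the fusion of perverse sheaves and the specialization of homology classes. Baumann--Gaussent--Littelmann \cite{BGL} extend the formula, and perfectness, to tensor products, and Finkelberg--Krylov--Mirkovi\'c \cite{FKM} obtain a related description of $U(\mathfrak n)$. Both papers also work with sheaves. Our main new step is the Leibniz rule, which replaces this material by the fact that intersections with two divisors commute.

Perfectness in $L(\lambda)$ goes back to Braverman--Gaitsgory \cite{BrG}. The proof in \cite[\S5]{BKK} imports their crystal and its description by Baumann--Gaussent \cite{BaG}, and then computes in the basic representation of an affine Lie algebra. We use the product decomposition behind \cite{BrG,BaG}, which we prove directly. It yields the crystal, and a comparison of two torus weights replaces the computation.

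There are two proofs of Theorem \ref{th:B} in \cite[\S10]{BKK}. One applies Knutson's formula for $DH$ as a sum over chains of Bia\l ynicki-Birula cycles \cite{Kn}. The other applies the Yun--Zhu description \cite{YZ} of the equivariant homology of $\Gr$. Both reach the equivariant multiplicities through a Fourier transform and localization. Our cone identity is one step of Knutson's recursion, and the idea of cutting by an extremal section is his. That single step is all we need, and it is a Riemann sum. The equivariant multiplicities come from the divisor of one rational function.

Two arguments are not new, and we include them in full so that no result of \cite{BKK} is assumed. Proposition \ref{pr:satake} follows \cite[\S5.3]{BKK}, which builds on Ginzburg \cite{Gi} and Vasserot \cite{Va}. Proposition \ref{pr:right} streamlines \cite[\S6.2]{BKK}. Our background consists of the geometric Satake correspondence, which is needed to define $b_Z$, the standard facts listed in \S\ref{se:back} and \S\ref{ss:BD}, and basic intersection theory.

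\begin{table}[htbp]
\caption{Principal notation}
\begin{tabular}{lll}
$\dot e_i,\ \dot e$ & the root vectors $q_ie_i$ and their sum & \S\ref{ss:notation}\\
$L_\mu,\ S_\pm^\mu$ & fixed points and semi-infinite orbits & \S\ref{ss:Gr}\\
$\sL,\ \sigma_\mu,\ \Theta_\mu$ & the line bundle, its extremal sections, their divisors & \S\ref{ss:Gr}\\
$\partial,\ \partial^*$ & the two boundary operators & \S\ref{ss:boundary}\\
$Z_1*Z_2$ & the fusion of two cycles & \S\ref{ss:BD}\\
$D,\ \barD,\ \Cone$ & measures, rational functions, the cone operator & \S\ref{ss:D}
\end{tabular}
\end{table}

\part{Mirkovi\'c--Vilonen cycles}

\section{Background}\label{se:back}

\subsection{Notation}\label{ss:notation}
Fix a maximal torus $T$ normalizing $N$, with Lie algebra $\ft$ and Weyl group $W$. We write $P\supset P_+$ for the weights and dominant weights, and $Q\supset Q_+$ for the root lattice and its positive cone. The relation $\mu\le\lambda$ means $\lambda-\mu\in Q_+$. The simple roots are $\alpha_i$, for $i\in I$, with coroots $\alpha_i^\vee$ and root vectors $e_i\in\mathfrak n$. The half-sums of the positive roots and coroots are $\rho$ and $\rho^\vee$. Let $\iota:\ft^*\to\ft$ be the $W$-equivariant isomorphism with $\iota(\alpha_i)=q_i\alpha_i^\vee$. Put $\dot e_i=q_ie_i$ and $\dot e=\sum_i\dot e_i$.

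The algebra $\C[N]=\bigoplus_{\nu\in Q_+}\C[N]_{-\nu}$ has commuting actions $(n\cdot f)(g)=f(gn)$ and $(f\cdot n)(g)=f(ng)$ of $N$, under which $\mathfrak n$ acts by derivations. The pairing $\langle a,f\rangle=(a\cdot f)(1)$ with $U(\mathfrak n)$ satisfies
$$\langle aa',f\rangle=\langle a,a'\cdot f\rangle=\langle a',f\cdot a\rangle.$$
We will use the following principle three times:
\begin{equation}\label{eq:unique}
\text{if $f\in\C[N]_{-\nu}$, $\ \nu\neq0$ and $\dot e\cdot f=0$, then $f=0$.}
\end{equation}
Indeed the $e_i\cdot f$ have distinct weights, so they all vanish and $f$ is constant.

Let $v_\lambda\in L(\lambda)$ be a highest weight vector and $v_\lambda^*$ the dual weight functional. Sending $v$ to the function $n\mapsto v_\lambda^*(nv)$ gives an $N$-equivariant injection $\Psi_\lambda:L(\lambda)\to\C[N]$. For fixed $\nu$ and sufficiently dominant $\lambda$, it maps $L(\lambda)_{\lambda-\nu}$ onto $\C[N]_{-\nu}$.

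\subsection{Biperfect bases}
The following definition, from \cite{BeK} and \cite[\S2.3]{BKK}, is stated in terms of strings.

\begin{definition}
A basis of $\C[N]$ consisting of weight vectors and containing $1$ is \defn{perfect} if, for each $i$, it is partitioned into sequences $b_0,b_1,b_2,\dots$, called \defn{$i$-strings}, with the following properties. The weight of $b_n$ is that of $b_0$ minus $n\alpha_i$. Setting $\varepsilon_i(b_n)=n$ and $b_{-1}=0$, we have
$$e_i\cdot b_n\in n\,b_{n-1}+\operatorname{Span}\{b:\varepsilon_i(b)<n-1\}.$$
The basis is \defn{biperfect} if it also has such partitions for the right action.
\end{definition}

The strings are the same thing as an upper semi-normal crystal structure, with $\tilde e_ib_n=b_{n-1}$ and $\tilde f_ib_n=b_{n+1}$.

\subsection{The affine Grassmannian}\label{ss:Gr}
Let $G^\vee$ be the dual group, with torus $T^\vee$ and opposite unipotent subgroups $N_\pm^\vee$. Put $\cO=\C[[t]]$, $\K=\C((t))$ and $\Gr=G^\vee(\K)/G^\vee(\cO)$. The $T^\vee$-fixed points are the $L_\mu=t^\mu L_0$, for $\mu\in P$. Those with $\mu\in Q$ lie in the neutral component $\Gr^\circ$. Set $S_\pm^\mu=N_\pm^\vee(\K)L_\mu$ and $\Gr^\lambda=G^\vee(\cO)L_\lambda$. We use three standard facts.

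\begin{enumerate}
\item[(G1)] \cite[\S3]{MV} Let $\gamma\in P$ be regular dominant. Then $S_+^\mu$ (resp.\ $S_-^\mu$) is the set of $y$ such that $\gamma(c)y\to L_\mu$ as $c\to0$ (resp.\ $c\to\infty$). These orbits are locally closed, with $\overline{S_+^\mu}=\bigsqcup_{\eta\le\mu}S_+^\eta$ and $\overline{S_-^\mu}=\bigsqcup_{\eta\ge\mu}S_-^\eta$. For $\lambda\in P_+$ we have $\overline{\Gr^\lambda}\subset\overline{S_+^\lambda}$.

\item[(G2)] \cite[Theorem 3.2]{MV}, \cite[\S\S3.2--3.3]{BaG} The intersection $S_+^\lambda\cap S_-^\mu$ is empty unless $\mu\le\lambda$. In that case it is a variety of pure dimension $\rho^\vee(\lambda-\mu)$, equal to $\{L_\lambda\}$ if $\mu=\lambda$. For fixed $\lambda-\mu$ and sufficiently dominant $\lambda$, it lies in $\Gr^\lambda$.

\item[(G3)] \cite[\S13.2]{Ku}, \cite[\S3]{MV}, \cite[\S2.4]{Zhu} Each component of $\Gr$ has Picard group $\mathbb Z$; let $\sL$ be the ample generator. On $\Gr^\circ$ it is the bundle $\mathscr O(1)$ for the embedding $\Gr^\circ\subset\mathbb P(V)$ in the basic representation of the affine Lie algebra of $G^\vee$. For $\mu\in Q$, the point $L_\mu$ is an extremal weight line of $V$, and $T^\vee$ acts on the fibre $\sL|_{L_\mu}$ with weight $\iota(\mu)$.
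\end{enumerate}

For $\mu\in Q$, let $\sigma_\mu$ be the coordinate on $V$ dual to the weight line $L_\mu$. It is an eigensection of $\sL$ of weight $\iota(\mu)$, nonzero at $L_\mu$. The divisor $\Theta_0$ of $\sigma_0$ is $G^\vee$-stable. For every $\mu\in P$ put $\Theta_\mu=t^\mu\Theta_0$. This divisor represents $\sL$ on the component of $L_\mu$, and it is the divisor of $\sigma_\mu$ when $\mu\in Q$.

\begin{definition}
An \defn{MV cycle of weight $(\lambda,\mu)$} is an irreducible component of $\overline{S_+^\lambda\cap S_-^\mu}$. It is \defn{stable of weight $\mu$} if $\lambda=0$. It is \defn{of type $\lambda$} if $\lambda\in P_+$ and it lies in $\overline{\Gr^\lambda}$.
\end{definition}

Such a cycle $Z$ is $T^\vee$-stable, contains $L_\lambda$ and $L_\mu$, and has the stable translate $t^{-\lambda}Z$. Since $\overline{S_+^\lambda}\cap\overline{S_-^\mu}$ is the union of the $S_+^a\cap S_-^b$ with $\mu\le b\le a\le\lambda$, fact (G2) gives a criterion:
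\begin{equation}\label{eq:recognize}
\parbox{.8\textwidth}{an irreducible closed subvariety of $\overline{S_+^\lambda}\cap\overline{S_-^\mu}$ of dimension $\rho^\vee(\lambda-\mu)$ is an MV cycle of weight $(\lambda,\mu)$.}
\end{equation}

Finally, let $\Delta,\Delta'$ be effective Cartier divisors with no common component on an irreducible variety. Then \cite[Theorem 2.4]{Fu} gives an equality of cycles
\begin{equation}\label{eq:commute}
\Delta\cdot[\Delta']=\Delta'\cdot[\Delta].
\end{equation}

\subsection{The geometric Satake correspondence}\label{ss:satake}
Fix $\lambda\in P_+$. Let $\IC_\lambda$ be the intersection cohomology sheaf of $\overline{\Gr^\lambda}$, a variety of dimension $\ell=2\rho^\vee(\lambda)$. Abbreviate $H^k_Y=H^k_Y(\Gr,\IC_\lambda)$. For closed $Y$, the canonical morphism from $\IC_\lambda$ to the shifted dualizing complex induces a map to Borel--Moore homology
$$\kappa_Y:H^k_Y\longrightarrow H_{\ell-k}\bigl(\overline{\Gr^\lambda}\cap Y\bigr).$$
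The correspondence identifies $H^\bullet(\Gr,\IC_\lambda)$ with $L(\lambda)$, and has the following properties.

\begin{enumerate}
\item[(S1)] \cite[Theorems 3.5, 3.6 and Proposition 3.10]{MV} We have $H^k_{S_-^\mu}=0$ unless $k=2\rho^\vee(\mu)$. For this $k$ and $Y=\overline{S_-^\mu}$, forgetting supports identifies $H^k_Y$ with $L(\lambda)_\mu$, and $\kappa_Y$ is an isomorphism. Its target has a basis given by the MV cycles of type $\lambda$ and weight $(\lambda,\mu)$.

\item[(S2)] \cite{Gi}, \cite[\S5]{YZ} Cup product with $c_1(\sL)$ is the action of a sum of nonzero simple root vectors of the Tannakian group. That group is identified with $G$ so that this sum is $\dot e$.
\end{enumerate}

By (S1), each MV cycle $Z$ of type $\lambda$ gives a vector $[Z]\in L(\lambda)$. These vectors form the \defn{MV basis} of $L(\lambda)$, normalized by $[\{L_\lambda\}]=v_\lambda$. These conventions are those of \cite[\S\S4--5]{BKK}.

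\section{The boundary of an MV cycle}

\subsection{Eigensections}
\begin{lemma}\label{le:weights}
Let $\mu\in Q$ and $m\geq1$. Let $s$ be an eigensection of $\sL^m$ of weight $m\iota(\mu)$, on a closed $T^\vee$-stable subvariety of $\Gr^\circ$. If $s$ is nonzero at $y\in S_+^a\cap S_-^b$, then $b\le\mu\le a$.

The same holds for $\sL^m\boxtimes\sL^m$ on $\Gr^\circ\times\Gr^\circ$, at a point $(y_1,y_2)$ with $y_j\in S_+^{a_j}\cap S_-^{b_j}$, where $a=a_1+a_2$ and $b=b_1+b_2$.
\end{lemma}

\begin{proof}
For regular dominant $\gamma$, extend the orbit map $c\mapsto\gamma(c)y$ to $\mathbb P^1$. Suppose that the pullback of $s$ vanishes to order $j_0$ at $0$ and $j_\infty$ at $\infty$. Computing its weight at these two points gives
$$m\langle\iota(\mu),\gamma\rangle=m\langle\iota(a),\gamma\rangle-j_0=m\langle\iota(b),\gamma\rangle+j_\infty .$$
Since $j_0,j_\infty\ge0$ for every $\gamma$, both $a-\mu$ and $\mu-b$ lie in $Q_+$. The proof for the product is identical.
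\end{proof}

The divisor $\Theta_\mu$ is closed and $T^\vee$-stable, and it misses $L_\mu$. So it misses every point that flows to $L_\mu$ under a cocharacter. Combining this with Lemma \ref{le:weights} and translating, we recover \cite[Proposition 3.1]{MV}: as sets,
\begin{equation}\label{eq:theta}
\Theta_\mu\cap\overline{S_\pm^\mu}=\overline{S_\pm^\mu}\smallsetminus S_\pm^\mu=\bigcup_{i\in I}\overline{S_\pm^{\mu\mp\alpha_i}}.
\end{equation}

\subsection{The two boundaries}\label{ss:boundary}
For an MV cycle $Z$ of weight $(\lambda,\mu)$, define
$$\partial Z=\Theta_\mu\cdot Z=\sum_{Z'}i(Z',\Theta_\mu\cdot Z)\,Z',\qquad\partial^*Z=\Theta_\lambda\cdot Z.$$
By \eqref{eq:theta} and \eqref{eq:recognize}, we can write $\partial Z=\sum_i\partial_iZ$ and $\partial^*Z=\sum_i\partial_i^*Z$. Here $\partial_iZ$ is a sum of MV cycles of weight $(\lambda,\mu+\alpha_i)$, and $\partial_i^*Z$ is a sum of MV cycles of weight $(\lambda-\alpha_i,\mu)$. We extend these operators linearly. They commute with the translations $t^\eta$, and $\partial$ preserves stable cycles.

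The cycles $\partial Z$ and $\partial^*Z$ have no common component, because their components have different weights. So \eqref{eq:commute} gives $\partial\partial^*Z=\partial^*\partial Z$. Taking the terms of weight $(\lambda-\alpha_j,\mu+\alpha_i)$, we obtain
\begin{equation}\label{eq:dd}
\partial_i\partial_j^*=\partial_j^*\partial_i .
\end{equation}

\subsection{Action of the Chevalley generators}
\begin{proposition}\label{pr:satake}
If $Z$ is an MV cycle of type $\lambda$, then $\dot e\cdot[Z]=[\partial Z]$ in $L(\lambda)$.
\end{proposition}

\begin{proof}
Let $Z$ have weight $(\lambda,\mu)$. Put $k=2\rho^\vee(\mu)$, $Y=\overline{S_-^\mu}$ and $Y'=Y\cap\Theta_\mu=\bigcup_iY_i$, where $Y_i=\overline{S_-^{\mu+\alpha_i}}$. The divisor $\Theta_\mu$ has a class $\theta$ in cohomology with supports in $\Theta_\mu$, which lifts $c_1(\sL)$. By (S2), the map $\theta\,\cup:H^k_Y\to H^{k+2}_{Y'}$ becomes $\dot e$ when we forget supports. Cup product is natural in the coefficient complex, so $\kappa$ turns this map into the cap product with $\theta$. That cap product sends the fundamental class of $Z$ to the class of $\Theta_\mu\cdot Z$ \cite[\S\S19.1--19.2]{Fu}.

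It remains to see that $\kappa_{Y'}$ is the direct sum of the isomorphisms $\kappa_{Y_i}$. By (S1), the orbits in $Y'$ other than the $S_-^{\mu+\alpha_i}$ contribute only in degrees at least $k+4$. Hence $H^{k+2}_{Y'}=\bigoplus_iH^{k+2}_{Y_i}$. The target of $\kappa_{Y'}$ splits in the same way. Indeed it has a basis given by the components of $\overline{\Gr^\lambda}\cap Y'$ of the maximal possible dimension $\rho^\vee(\lambda-\mu)-1$, and each of these lies in exactly one $Y_i$.
\end{proof}

\begin{proposition}\label{pr:left}
Let $Z$ be a stable MV cycle. The function $b_Z=\Psi_\lambda([t^\lambda Z])$ is the same for all $\lambda\in P_+$ with $t^\lambda Z\subset\overline{\Gr^\lambda}$. The $b_Z$ form a basis of $\C[N]$, and
$$\dot e_i\cdot b_Z=b_{\partial_iZ},$$
where $Z\mapsto b_Z$ is extended linearly to sums of cycles.
\end{proposition}

\begin{proof}
Write $b_Z^\lambda=\Psi_\lambda([t^\lambda Z])$. Any $\lambda$ allowed for $Z$ is allowed for the components of $\partial Z$, and Proposition \ref{pr:satake} gives $\dot e\cdot b_Z^\lambda=b_{\partial Z}^\lambda$. We also have $b^\lambda_{\{L_0\}}=1$. Independence of $\lambda$ follows from \eqref{eq:unique} by induction on $\dim Z$. The displayed formula follows by separating weights.

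For fixed $\nu$ and sufficiently dominant $\lambda$, fact (G2) shows that the $[t^\lambda Z]$, with $Z$ stable of weight $-\nu$, form the MV basis of $L(\lambda)_{\lambda-\nu}$. This space maps isomorphically onto $\C[N]_{-\nu}$.
\end{proof}

This defines the MV basis of $\C[N]$ and proves Theorem \ref{th:A}(ii). For an arbitrary MV cycle $Z$, we let $b_Z$ be the vector attached to its stable translate.

\begin{proposition}\label{pr:right}
We have $b_Z\cdot\dot e_j=b_{\partial_j^*Z}$.
\end{proposition}

\begin{proof}
If $Z$ is a point, both sides vanish. If $Z$ is a curve, then $b_Z$ has weight $-\alpha_i$ for some $i$, and both sides vanish for $j\neq i$. For $j=i$, we have $b_Z\cdot\dot e_i=\langle\dot e_i,b_Z\rangle=\dot e_i\cdot b_Z=b_{\partial Z}$. The constants $b_{\partial Z}$ and $b_{\partial^*Z}$ both equal the degree of $\sL$ on $Z$.

If $\dim Z\ge2$, then \eqref{eq:dd} and induction give
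$$\dot e_i\cdot b_{\partial_j^*Z}=b_{\partial_j^*\partial_iZ}=b_{\partial_iZ}\cdot\dot e_j=\dot e_i\cdot(b_Z\cdot\dot e_j)$$
for every $i$. We conclude by \eqref{eq:unique}.
\end{proof}

\section{Biperfectness}\label{se:perfect}

\subsection{Strings of cycles}
Fix $i$ and write $\alpha=\alpha_i$. Let $u:\K\to N_+^\vee(\K)$ be the root subgroup for the root $\alpha^\vee$ of $G^\vee$. Let $N^i\subset N_-^\vee$ be generated by the negative root subgroups other than that of $-\alpha^\vee$. The reflection $s_i$ conjugates $N_-^\vee(\K)$ to the semidirect product $u(\K)\ltimes N^i(\K)$. For $\eta\in Q$, put
$$R^\eta=u(\K)N^i(\K)L_\eta=s_iS_-^{s_i\eta},\qquad F^\eta=N^i(\K)L_\eta .$$
By (G1), the $R^\eta$ partition $\Gr^\circ$, each is open in its closure, and
\begin{equation}\label{eq:closure}
R^{\eta-k\alpha}\text{ meets }\overline{R^\eta}\ \Longrightarrow\ k\ge0 .
\end{equation}

Let $r=\langle\alpha^\vee,\eta\rangle$. The stabilizer of $L_\eta$ in the semidirect product is $u(t^r\cO)\ltimes t^\eta N^i(\cO)t^{-\eta}$. Therefore
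$$A\times F^\eta\xrightarrow{\ \sim\ }R^\eta,\qquad(p,y)\mapsto u(p)y,$$
where $A=t^{r-1}\C[t^{-1}]$. Let $A_n\cong\C^n$ consist of the $p=a_1t^{r-1}+\dots+a_nt^{r-n}$. Put $A_n^\circ=A_n\smallsetminus A_{n-1}$ for $n\geq1$, and $A_0^\circ=\{0\}$.

Suppose that $p\in A_n^\circ$ with $n\ge1$. Then $u(p)t^\eta=t^\eta u(h)$, where $h=t^{-r}p$ has valuation $-n$. In the factorization
$$\begin{pmatrix}1&h\\0&1\end{pmatrix}=\begin{pmatrix}h&0\\1&h^{-1}\end{pmatrix}\begin{pmatrix}h^{-1}&1\\-1&0\end{pmatrix},$$
the last matrix lies in $SL_2(\cO)$, so $u(p)L_\eta\in S_-^{\eta-n\alpha}$. As $u(p)$ normalizes $N^i(\K)$, we get
\begin{equation}\label{eq:rankone}
A_n^\circ\times F^\eta\subset S_-^{\eta-n\alpha}\qquad(n\ge0).
\end{equation}
Moreover $u(p)$ preserves $S_+^0$. Intersecting with the $R^\eta$ thus gives a finite decomposition into locally closed pieces
$$S_+^0\cap S_-^\mu=\bigsqcup_{n\ge0}A_n^\circ\times\bigl(F^{\mu+n\alpha}\cap S_+^0\bigr).$$

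By (G2), the left side has pure dimension $\rho^\vee(-\mu)$, and $F^\eta\cap S_+^0\subset S_-^\eta\cap S_+^0$ has dimension at most $\rho^\vee(-\eta)$. It follows that the stable MV cycles are exactly the varieties
$$Z_n=\overline{A_n\times Y},$$
where $\eta\in-Q_+$, $n\geq0$, and $Y$ is a component of $F^\eta\cap S_+^0$ of dimension $\rho^\vee(-\eta)$. Each occurs once, and $Z_n$ has weight $\eta-n\alpha$. We take the sequences $Z_0,Z_1,Z_2,\dots$ as our $i$-strings, so that $\varepsilon_i(Z_n)=n$.

\subsection{The leading multiplicity}
\begin{proposition}\label{pr:leading}
In each $i$-string, $\partial_iZ_n$ is the sum of $nq_iZ_{n-1}$ and of cycles $Z'$ with $\varepsilon_i(Z')<n-1$. In particular $\partial_iZ_0=0$.
\end{proposition}

\begin{proof}
Let $\mu=\eta-n\alpha$, and let $Z'$ be a component of $\partial_iZ_n$, with $\varepsilon_i(Z')=n'$. Its generic point lies in $R^{\eta-k\alpha}$, where $k=n-1-n'$. Since $Z_n\subset\overline{R^\eta}$, \eqref{eq:closure} gives $n'\le n-1$, with equality only if $Z'$ meets $R^\eta$. This settles the case $n=0$. For $n\ge1$, it remains to compute $\Theta_\mu\cdot Z_n$ on the open set
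$$Z_n\cap R^\eta=A_n\times\overline Y,$$
where $\overline Y$ is the closure of $Y$ in $F^\eta$.

The set $R^\eta$ flows to $L_\eta$ under $s_i\rho$, so $\sigma_\eta$ has no zero on it. The divisor we want is therefore that of the regular function $g=\sigma_\mu/\sigma_\eta$, which has weight $\iota(\mu-\eta)=-nq_i\alpha^\vee$.

The cocharacter $\gamma=\rho+s_i\rho$ is orthogonal to $\alpha^\vee$ and positive on the other positive roots of $G^\vee$. Hence $\gamma(c)$ fixes $g$, acts trivially on $A_n$, and contracts $\overline Y$ to $L_\eta$ as $c\to\infty$. Consequently $g(p,y)=g(p,L_\eta)$ is a polynomial in $a_1,\dots,a_n$. By \eqref{eq:rankone} and \eqref{eq:theta}, it vanishes exactly where $a_n=0$, so it is a nonzero multiple of a power of $a_n$. The function $a_n$ has weight $-\alpha^\vee$, so the exponent is $nq_i$. Thus the divisor of $g$ is $nq_i\,(A_{n-1}\times\overline Y)$.
\end{proof}

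\begin{theorem}\label{th:biperfect}
The MV basis of $\C[N]$ is biperfect.
\end{theorem}

\begin{proof}
Propositions \ref{pr:left} and \ref{pr:leading} show that it is perfect. For the right action, lift the longest element $w_0\in W$ to $G^\vee$. The lift carries $S_\pm^\mu$ to $S_\mp^{w_0\mu}$ and $\Theta_\mu$ to $\Theta_{w_0\mu}$. It therefore permutes the translation classes of MV cycles, taking weight $(\lambda,\mu)$ to weight $(w_0\mu,w_0\lambda)$. It also carries $\partial_i^*$ to $\partial_{i'}$, where $\alpha_{i'}=-w_0\alpha_i$ and $q_{i'}=q_i$. By Proposition \ref{pr:right}, the preimages of the $i'$-strings are $i$-strings for the right action.
\end{proof}

\section{Multiplication}\label{se:mult}

\subsection{The Beilinson--Drinfeld Grassmannian}\label{ss:BD}
Let $\A$ be the affine line and $\A^\times=\A\smallsetminus\{0\}$. The fibre of $\pi:\Gr_\A\to\A$ over $z$ classifies $G^\vee$-bundles on $\A$ trivialized away from $\{0,z\}$. We need the following facts from \cite[\S3.1]{Zhu}.

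\begin{enumerate}
\item[(B1)] $\Gr_\A$ is ind-projective over $\A$, with a fibrewise action of $T^\vee$. Equivariantly, $\pi^{-1}(0)=\Gr$ and $\pi^{-1}(\A^\times)=\Gr\times\Gr\times\A^\times$. The union of $\Gr^\circ$ and $\Gr^\circ\times\Gr^\circ\times\A^\times$ is closed.

\item[(B2)] There is a relatively ample equivariant line bundle $\sM$ on $\Gr_\A$. For some $m\ge1$, it restricts to $\sL^m$ on $\Gr^\circ$ and to the pullback of $\sL^m\boxtimes\sL^m$ on $\Gr^\circ\times\Gr^\circ\times\A^\times$.
\end{enumerate}

The union in (B1) is the image of the corresponding family for the simply-connected cover of $G^\vee$. For $\sM$ one takes the determinant line bundle of the adjoint representation. It is a Pl\"ucker bundle on a space of $\C[t]$-lattices, and it factorizes over $\A^\times$ by the Chinese remainder theorem \cite[Proposition 3.1.17]{Zhu}.

For stable MV cycles $Z_1,Z_2$, define their \defn{fusion} to be the cycle
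$$Z_1*Z_2=\pi^{-1}(0)\cdot\overline{Z_1\times Z_2\times\A^\times},$$
and extend bilinearly.

\subsection{The Leibniz rule}
\begin{proposition}\label{pr:leibniz}
Let $Z_1,Z_2$ be stable MV cycles of weights $\mu_1,\mu_2$. Then $Z_1*Z_2$ is a sum of stable MV cycles of weight $\mu=\mu_1+\mu_2$, and
$$\partial(Z_1*Z_2)=\partial Z_1*Z_2+Z_1*\partial Z_2 .$$
\end{proposition}

\begin{proof}
Let $X=\overline{Z_1\times Z_2\times\A^\times}$. Its fibre $X_0\subset\Gr^\circ$ over $0$ is a nonempty Cartier divisor of dimension $\rho^\vee(-\mu)$, with cycle $Z_1*Z_2$. Replacing $\sM$ by a power, we may assume that it is generated by global sections on $X$. Then for each fixed point $L_a\in X_0$ there is an eigensection $s_a$ of $\sM|_X$ that is nonzero at $L_a$. Its weight must be $m\iota(a)$.

The section $s_a$ is also nonzero at some point of $Z_1\times Z_2\times\A^\times$. Since $Z_j\subset\overline{S_+^0}\cap\overline{S_-^{\mu_j}}$, Lemma \ref{le:weights} gives $\mu\le a\le0$. Every point of $X_0$ flows in both directions to fixed points of $X_0$, so $X_0\subset\overline{S_+^0}\cap\overline{S_-^\mu}$. The first claim now follows from \eqref{eq:recognize}.

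In particular $L_\mu\in X_0$. Let $s=s_\mu$, and let $\Delta$ be its divisor on $X$. We compute $\Delta$ on the special fibre and on the general fibres.

Let $Z$ be a component of $X_0$. The ratio $s/\sigma_\mu^m$ is a $T^\vee$-invariant regular function on $Z\cap S_-^\mu$, which contracts to $L_\mu$. So it is a nonzero constant. Hence $\Delta$ contains no component of $X_0$, and
$$\Delta\cdot[X_0]=m\,\partial(Z_1*Z_2).$$

Likewise $s/(\sigma_{\mu_1}\boxtimes\sigma_{\mu_2})^m$ is an invariant regular function on $(Z_1\cap S_-^{\mu_1})\times(Z_2\cap S_-^{\mu_2})\times\A^\times$. It therefore depends only on the last coordinate, and it is not identically zero. Up to fibres of $\pi$ over points of $\A^\times$, the cycle $[\Delta]$ is thus $m$ times the closure of $(\partial Z_1\times Z_2+Z_1\times\partial Z_2)\times\A^\times$. Those fibres do not meet $X_0$, so
$$X_0\cdot[\Delta]=m\,(\partial Z_1*Z_2+Z_1*\partial Z_2).$$
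The left sides of the last two displays are equal by \eqref{eq:commute}.
\end{proof}

\begin{theorem}\label{th:mult}
For stable MV cycles $Z_1,Z_2$, we have $b_{Z_1}b_{Z_2}=b_{Z_1*Z_2}$.
\end{theorem}

\begin{proof}
If both cycles are $\{L_0\}$, then $X$ is a section of $\pi$ and both sides equal $1$. Otherwise, Propositions \ref{pr:left} and \ref{pr:leibniz} and induction on $\dim Z_1+\dim Z_2$ give
$$\dot e\cdot b_{Z_1*Z_2}=b_{\partial Z_1*Z_2}+b_{Z_1*\partial Z_2}=b_{\partial Z_1}b_{Z_2}+b_{Z_1}b_{\partial Z_2}=\dot e\cdot(b_{Z_1}b_{Z_2}).$$
We conclude by \eqref{eq:unique}.
\end{proof}

\subsection{Integrality}
All the multiplicities above are non-negative integers. For the last assertion of Theorem \ref{th:A}, we must still divide by $q_i$ when $G$ is not simply-laced.

\begin{corollary}\label{co:integral}
The matrix of $e_i$ in the MV basis has non-negative integer entries.
\end{corollary}

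\begin{proof}
Let $\mathcal A$ be the $\mathbb Z$-span of the MV basis, which is a ring by Theorem \ref{th:mult}. We show that $e_i\cdot b_n\in\mathcal A$ for each $i$-string $b_0,b_1,\dots$, by induction on $n$. For $n=0$ we have $e_i\cdot b_0=0$.

Let $\zeta$ be the element following $1$ in its $i$-string, so that $e_i\cdot\zeta=1$. Perfectness gives $e_i^n\cdot b_n=n!\,b_0$, and it shows that $\ker e_i^n$ is spanned by the basis vectors with $\varepsilon_i<n$. Since also $e_i^n\cdot(\zeta^nb_0)=n!\,b_0$, the element $f=\zeta^nb_0-b_n$ of $\mathcal A$ is an integer combination of such vectors. By induction, $e_i\cdot b_n=n\zeta^{n-1}b_0-e_i\cdot f$ lies in $\mathcal A$.
\end{proof}

The same argument applies to the right action. This completes the proof of Theorem \ref{th:A}.

\part{Measures}

\section{Equivariant invariants of MV cycles}

\subsection{The maps $D$ and $\barD$}\label{ss:D}
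For a sequence $\vi=(i_1,\dots,i_d)$ in $I$, put $\dot e_\vi=\dot e_{i_1}\cdots\dot e_{i_d}$ and $\beta_k=\alpha_{i_1}+\dots+\alpha_{i_k}$, with $\beta_0=0$. Give the standard $d$-simplex its Lebesgue measure of mass $1/d!$. Let $D_\vi$ be the image of this measure under the affine map to $\ft_\R^*$ that sends the vertices to $-\beta_0,\dots,-\beta_d$. Following \cite[\S\S8, 10]{BKK}, define
$$D(f)=\sum_\vi\langle\dot e_\vi,f\rangle\,D_\vi,\qquad
\barD(f)=\sum_\vi\langle\dot e_\vi,f\rangle\prod_{k=0}^{d-1}\frac1{\beta_k-\beta_d}.$$
The classical formula for the Fourier transform of a simplex gives $\sum_je^{-\beta_j}/\prod_{k\ne j}(\beta_k-\beta_j)$ as the transform of $D_\vi$. So for $f\in\C[N]_{-\nu}$, the function $\barD(f)$ is the coefficient of $e^{-\nu}$ in the transform of $D(f)$.

Given a compactly supported measure $\omega$, a point $v$ and an integer $d\ge1$, define the \defn{cone} $\Cone_{v,d}(\omega)$ by
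$$\int\phi\;d\Cone_{v,d}(\omega)=\int_0^1s^{d-1}\int\phi\bigl((1-s)v+sy\bigr)\,d\omega(y)\,ds$$
for continuous $\phi$.

\begin{lemma}\label{le:recursions}
We have $D(1)=\delta_0$ and $\barD(1)=1$. For $f\in\C[N]_{-\nu}$ with $d=\rho^\vee(\nu)\ge1$,
$$D(f)=\Cone_{-\nu,d}\bigl(D(\dot e\cdot f)\bigr),\qquad\barD(f)=-\nu^{-1}\,\barD(f\cdot\dot e).$$
\end{lemma}

\begin{proof}
Only sequences with $\beta_d=\nu$ contribute. Parametrize the $d$-simplex by $(sc,1-s)$, with $c$ in the $(d-1)$-simplex. Its measure is $s^{d-1}ds\,dc$, so $D_\vi=\Cone_{-\nu,d}(D_{(i_1,\dots,i_{d-1})})$. Summing over $i_d$ gives the first formula. For the second, the factor with $k=0$ is $-\nu^{-1}$, and the remaining factors form the product attached to $(i_2,\dots,i_d)$. Now sum over $i_1$.
\end{proof}

\subsection{Duistermaat--Heckman measures}
For a $T^\vee$-module $M$, regard $\ch M=\sum_\chi(\dim M_\chi)\,\delta_\chi$ as a measure on $\ft_\R$. Let $\tau_n$ be scaling by $1/n$. The \defn{Duistermaat--Heckman measure} \cite{BP} of a stable MV cycle $Z$ of dimension $d$ is the weak limit
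$$DH(Z)=\lim_{n\to\infty}n^{-d}(\tau_n)_*\ch\Gamma(Z,\sL^n).$$
We extend $DH$ linearly to sums of cycles of the same dimension. The induction below also reproves that this limit exists.

\begin{theorem}\label{th:DH}
Let $Z$ be a stable MV cycle of weight $\mu$ and dimension $d$. If $d\ge1$, then $DH(Z)=\Cone_{\iota(\mu),d}\bigl(DH(\partial Z)\bigr)$. In all cases, $DH(Z)=\iota_*D(b_Z)$.
\end{theorem}

\begin{proof}
For $d=0$, both measures are $\delta_0$. Let $d\ge1$, put $v=\iota(\mu)$, and let $R$ be the homogeneous coordinate ring of $Z\subset\mathbb P(V)$. It is a domain, and $R_n=\Gamma(Z,\sL^n)$ for large $n$. Put $M=R/\sigma_\mu R$. Filtering $R$ by the powers of $\sigma_\mu$ gives
\begin{equation}\label{eq:char}
\ch R_n=\sum_{k=0}^n\delta_{(n-k)v}*\ch M_k ,
\end{equation}
where $*$ is convolution of measures.

The module $M$ has a finite filtration whose quotients are rings $R/\mathfrak p$, shifted in degree and weight, with $\mathfrak p$ a homogeneous $T^\vee$-stable prime containing $\sigma_\mu$. (This is \cite[Proposition I.7.4]{Ha}, applied with both gradings.) The prime of a component $Z'$ of $\partial Z$ occurs as many times as the length of the localization of $M$ at it, which is $i(Z',\Theta_\mu\cdot Z)$. The other quotients have dimension $o(k^{d-1})$ in degree $k$. A fixed shift does not affect a scaling limit, so
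$$\omega_k:=k^{1-d}(\tau_k)_*\ch M_k\longrightarrow DH(\partial Z)\qquad(k\to\infty).$$

By \eqref{eq:char}, the integral of a continuous function $\phi$ against $n^{-d}(\tau_n)_*\ch R_n$ equals
$$\frac{\phi(v)}{n^d}+\frac1n\sum_{k=1}^n\Bigl(\frac kn\Bigr)^{d-1}\int\phi\Bigl(\Bigl(1-\frac kn\Bigr)v+\frac kn\,y\Bigr)\,d\omega_k(y).$$
The $\omega_k$ have bounded mass and are supported in one compact set. On that set, the functions $y\mapsto\phi((1-s)v+sy)$, for $0\le s\le1$, form a compact family. So the convergence of $\omega_k$ is uniform on this family, and replacing each $\omega_k$ by $DH(\partial Z)$ changes the sum by $o(1)$. What remains is a Riemann sum for the integral of $\phi$ against $\Cone_{v,d}(DH(\partial Z))$. This proves the first formula.

By induction and Proposition \ref{pr:left}, we have $DH(\partial Z)=\iota_*D(\dot e\cdot b_Z)$. The second formula now follows from Lemma \ref{le:recursions}.
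\end{proof}

\subsection{Equivariant multiplicities}
The \defn{equivariant multiplicities} of a closed $T^\vee$-stable subvariety $Z\subset\Gr$ are the coefficients in the expansion
$$[Z]=\sum_\eta\emult_\eta(Z)\,[L_\eta]$$
of its class in localized equivariant homology \cite[\S4.2]{Br}. They lie in the fraction field of $\operatorname{Sym}\ft$, and we extend $\iota$ to an isomorphism from $\C(\ft)$ onto this field. At a smooth point with nonzero tangent weights, $\emult_\eta(Z)$ is the inverse of their product. We have $\emult_\eta(Z)=0$ if $L_\eta\notin Z$, and $\emult_{\eta+\xi}(t^\xi Z)=\emult_\eta(Z)$ because $t^\xi$ commutes with $T^\vee$.

If $g$ is a nonzero rational eigenfunction on $Z$ of weight $\chi$, then $[\dv g]=-\chi\,[Z]$ in equivariant homology \cite[Theorem 2.1]{Br}. The sign here reflects our convention that the coordinate on a line of weight $w$ has weight $-w$.

\begin{theorem}\label{th:em}
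If $Z$ is a stable MV cycle of weight $-\nu$, then $\emult_{-\nu}(Z)=\iota\bigl(\barD(b_Z)\bigr)$.
\end{theorem}

\begin{proof}
Both sides are $1$ when $\nu=0$. Otherwise, the function $\sigma_0/\sigma_{-\nu}$ on $Z$ has weight $\iota(\nu)$ and divisor $\partial^*Z-\partial Z$. No component of $\partial Z$ contains $L_{-\nu}$, so
$$-\iota(\nu)\emult_{-\nu}(Z)=\emult_{-\nu}(\partial^*Z).$$
Each component of $\partial^*Z$ has weight $(-\alpha_j,-\nu)$ for some $j$, and we apply induction to its stable translate. By Proposition \ref{pr:right}, the right side is then $\iota(\barD(b_Z\cdot\dot e))$. Lemma \ref{le:recursions} finishes the proof.
\end{proof}

This completes the proof of Theorem \ref{th:B}.

\begin{remark}\label{re:nx}
For regular $x\in\ft$, let $n_x$ be the unique element of $N$ with $\Ad_{n_x}(x)=x+\dot e$. The alternative description $\barD(f)(x)=f(n_x)$ of \cite[\S8]{BKK} also follows from Lemma \ref{le:recursions}. Indeed, we have
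$$e^{-sx}n_xe^{sx}=e^{-sx}e^{s(x+\dot e)}n_x.$$
Apply $f\in\C[N]_{-\nu}$ and differentiate at $s=0$. This gives $-\nu(x)f(n_x)=(f\cdot\dot e)(n_x)$, which is the recursion for $\barD$.
\end{remark}

\subsection{Muthiah's conjecture}
We end with the application to zero weight spaces. The element $y$ in the proof is taken from \cite[\S8.1]{BKK}.

\begin{corollary}\label{co:Muthiah}
For $\lambda\in P_+\cap Q$, the linear map on $L(\lambda)_0$ given by $[Z]\mapsto\emult_0(Z)$ is $W$-equivariant.
\end{corollary}

\begin{proof}
By Theorem \ref{th:em} and Remark \ref{re:nx}, this map sends $v$ to the image under $\iota$ of the function $x\mapsto v_\lambda^*(n_xv)$. Fix $i$ and a regular $x$. Complete $\dot e_i,\alpha_i^\vee$ to an $\mathfrak{sl}_2$-triple with a vector $\dot f_i$, and put $a=\alpha_i(x)$ and $y=\exp(a\dot f_i)$. Then
$$\Ad_y(x+\dot e)=(x+a^2\dot f_i)+(\dot e-a\alpha_i^\vee-a^2\dot f_i)=s_ix+\dot e .$$
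So $g=n_{s_ix}^{-1}\,y\,n_x$ carries $x$ to $s_ix$. As $x$ is regular, $g$ normalizes $T$ and represents $s_i$. Since $v_\lambda^*$ is invariant under $y$, for $v\in L(\lambda)_0$ we get
$$v_\lambda^*(n_xv)=v_\lambda^*(y\,n_xv)=v_\lambda^*(n_{s_ix}\,gv)=v_\lambda^*(n_{s_ix}\,s_iv),$$
which is the required equivariance.
\end{proof}

\end{document}
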